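\documentclass[reqno]{amsart}
\usepackage{hyperref}
\usepackage{amssymb,amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}

\numberwithin{equation}{section}

\title{Rigidity and gluing of Finsler metrics of sectional flag curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A reversible Finsler metric of sectional flag curvature on a connected manifold of dimension at least three is Riemannian or has constant flag curvature. Without reversibility this fails on every such manifold, even for complete metrics.
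\end{abstract}

\maketitle

\section{Introduction}

The flag curvature $K(y,P)$ of a Finsler metric $F$ has two arguments, a tangent plane $P$ and a nonzero vector $y\in P$. One says that $F$ is of \emph{sectional flag curvature} when $K$ is a function of $P$ alone, and that $K$ is \emph{isotropic} at a point when it takes a single value there. By Schur's lemma, a flag curvature which is isotropic throughout a connected manifold of dimension at least three is constant. In these dimensions there are thus two evident classes of metrics of sectional flag curvature, and the basic question is whether there are others.

\emph{Must a metric of sectional flag curvature on a connected manifold of dimension at least three be Riemannian or of constant flag curvature?}

Chen and Zhao \cite{CZ} proved that non-Riemannian Randers metrics of sectional flag curvature have constant flag curvature in these dimensions. Wu \cite{Wu} proved that Landsberg metrics of nonzero sectional flag curvature, and metrics of negative sectional flag curvature on closed manifolds, are Riemannian. For general metrics, Huang and Shen obtained a pointwise alternative.

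\begin{theorem}[Huang--Shen \cite{HS}]\label{thm:HS}
A Finsler metric of sectional flag curvature has isotropic flag curvature at every point where its Minkowski norm is not Euclidean.
\end{theorem}

This does not decide the question, since the alternative might switch from one point to another. At the end of \cite{HS} the authors raise the possibility of gluing a Riemannian piece to a non-Riemannian piece of isotropic flag curvature, and leave it open.

In this paper we settle the question. The answer depends on whether $F$ is \emph{reversible}, that is, whether $F(-y)=F(y)$. Our first result makes the alternative global for reversible metrics. It assumes no completeness, no analyticity, no sign of the curvature, and no regularity of the set of Euclidean points.

\begin{theorem}\label{thm:main}
Let $F$ be a reversible Finsler metric of sectional flag curvature on a connected manifold $M$ of dimension $n\geq3$. Then either $F$ is Riemannian on all of $M$, or $F$ has constant flag curvature on all of $M$ and the points where $F$ is Euclidean form a nowhere dense set.
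\end{theorem}

Our second result shows that irreversible metrics can be glued, and that there is no topological obstruction. Here \emph{complete} means forward and backward complete.

\begin{theorem}\label{thm:glue}
Let $n\geq3$.
\begin{enumerate}
\item For every $c\in\R$ there is a complete non-Riemannian Finsler metric of constant flag curvature $c$, on $S^n$ if $c>0$ and on $\R^n$ if $c\leq0$, which is Riemannian on a nonempty open set.
\item Every connected $n$-manifold carries a complete Finsler metric of sectional flag curvature which is neither Riemannian nor of constant flag curvature. It can be chosen to agree with any given complete Riemannian metric outside any given ball.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} contains a unique continuation property: a reversible metric of constant flag curvature which is Riemannian on an open set is Riemannian. For projectively flat metrics of constant flag curvature, reversible or not, Li, Liu and Zhang \cite{LLZ} have recently proved unique continuation from the metric and its projective factor on one tangent space. By Theorem \ref{thm:glue}, unique continuation fails when neither reversibility nor projective flatness is assumed.

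A closed manifold of constant flag curvature $c$ is Riemannian if $c<0$ and locally Minkowskian if $c=0$ (Akbar-Zadeh \cite{AZ}). It is Riemannian if $c>0$ and the metric is reversible (Kim--Min \cite{KM}). Hence Theorem \ref{thm:main} has the following consequence.

\begin{corollary}
A reversible Finsler metric on a closed connected manifold of dimension at least three is of sectional flag curvature if and only if it is Riemannian or locally Minkowskian.
\end{corollary}

On surfaces, sectional and isotropic flag curvature are the same condition and Schur's lemma is not available. We assume $n\geq3$ from now on.

The proof of Theorem \ref{thm:main} uses a twistor space, obtained by making the time along geodesics complex. For $c>0$ it contains Bryant's complex manifold of geodesics \cite{Br1} as a hypersurface. The idea of blowing down the boundary of a twistor space and exploiting an antiholomorphic involution is due to LeBrun and Mason \cite{LM}, whose work Bryant \cite{Br2} applied to geodesically reversible Finsler $2$-spheres. Their arguments are global, while ours have to be local. For Theorem \ref{thm:glue} we regard a Finsler metric as a contact form together with a Legendrian foliation, as in \cite{Br1}. For surfaces, constantly curved metrics depending on free functions are constructed in \cite{Br1,BHM}.

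Section \ref{sec:pre} fixes notation and introduces the twistor space. In section \ref{sec:lem} we study the set of directions in which a reversible metric of constant flag curvature differs from a Riemannian one. Both theorems are proved in section \ref{sec:prf}.

\section{Preliminaries}
\label{sec:pre}

Finsler metrics are smooth and strongly convex on $TM\setminus\{0\}$; our general reference is \cite{BCS}. We write $g_y$ for the fundamental tensor, $\mathbf{C}$ for the Cartan tensor, $G=y^i\partial_{x^i}-2G^i\partial_{y^i}$ for the spray, $SM$ for the unit tangent bundle and $\phi_t$ for the geodesic flow. A dot denotes the derivative along geodesics. A smooth function is \emph{flat} on a set if it vanishes there to infinite order.

Let $N$ be the open set of points where $F$ is not Euclidean, and put $U=M\setminus\overline N$. Thus $U$ is the largest open set on which $F$ is Riemannian.

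\begin{lemma}\label{lem:cartan}
Let $F$ be of sectional flag curvature. Then $F$ has constant flag curvature on each component of $M\setminus\overline U$, and $\mathbf{C}_{\dot\gamma}=0$ along every geodesic $\gamma$ which meets $\overline U$.
\end{lemma}
\begin{proof}
Since $N$ is dense in $M\setminus\overline U$, the first assertion follows from Theorem \ref{thm:HS} and Schur's lemma. Metrics of constant flag curvature $c$ satisfy $\ddot{\mathbf C}+cF^2\mathbf C=0$ (see \cite{AZ} or \cite[Lemma 3.1]{HS}). So the linear equation $\ddot{\mathbf C}+\frac{\mathrm{Ric}}{n-1}\mathbf C=0$ holds over $M\setminus\overline U$. It holds trivially over $U$, hence everywhere. Over $\overline U$ we have $\mathbf C=\dot{\mathbf C}=0$, and the second assertion follows.
\end{proof}

Fix $c\in\R$. Let $\cs t$ and $\sn t$ be the solutions of $\ddot f+cf=0$ with initial data $(1,0)$ and $(0,1)$. We realize the Riemannian space form $(M_c,F_c)$ as the set of $X=(X^0,X')\in\R\times\R^n$ with
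\[
\langle X,X\rangle:=(X^0)^2+c\,X'\cdot X'=1,\qquad F_c^2=c^{-1}(dX^0)^2+|dX'|^2.
\]
Here $X^0>0$ if $c\leq0$, and the first term of $F_c^2$ is omitted if $c=0$. Unit speed geodesics satisfy $\ddot X+cX=0$. In the \emph{projective coordinates} $x=X'/X^0$ on $\{X^0>0\}$ they are straight lines, and the spray coefficients have the form $Py^i$.

Now let $F$ be any Finsler metric of constant flag curvature $c$, and let $q_0\in SM$. Choose a hypersurface of $M$ through the base point of $q_0$ and transverse to $q_0$. Let $Q$ be a small neighborhood of $q_0$ in the set of unit vectors based on this hypersurface. For $(x,y)\in Q$ choose smoothly a basis $E_1,\dots,E_{n-1}$ of the $g_y$-orthogonal complement of $y$. The vertical lift $v_j$ of $E_j$ is tangent to $Q$. Its horizontal lift is $e_j+\mu_jG$, with $e_j$ tangent to $Q$ and $\mu_j$ a function on $Q$. The $e_j$ and $v_j$ form a frame on $Q$.

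Use the coordinates $(q,t)\mapsto\phi_t(q)$ on $SM$. The normal Jacobi fields vanishing at time $t$ are $\tau\mapsto\sn(\tau-t)E(\tau)$ with $E$ parallel. So the tangent spaces of the fibres of $SM\to M$ are spanned by
\begin{equation}\label{eq:V}
V_j=\cs t\;v_j-\sn t\,(e_j+\mu_j\partial_t).
\end{equation}
Put $\zeta=-\cs t/\sn t$, so that $d\zeta/dt=\zeta^2+c=(\sn t)^{-2}$. Then $-V_j/\sn t$ becomes
\begin{equation}\label{eq:L}
L_j=e_j+\zeta v_j+\mu_j(\zeta^2+c)\partial_\zeta.
\end{equation}
The identities $[L_i,L_j]\wedge L_1\wedge\dots\wedge L_{n-1}=0$ hold for large real $\zeta$. They are polynomial in $\zeta$, so they hold for all complex $\zeta$. Let $\HH$ be the upper half plane. By the Newlander--Nirenberg theorem, $Q\times\HH$ is a complex $n$-manifold whose $(0,1)$-vectors are spanned by $\partial_{\bar\zeta},L_1,\dots,L_{n-1}$. This is the twistor space.

Large $\zeta\in\HH$ correspond to small $t=\tau+is$ with $s>0$. We identify such a point $(q,t)$ with $(\phi_\tau(q),s)\in SM\times(0,\infty)$. The resulting complex structure near $SM\times\{0\}$ does not depend on the choices. Indeed, changing $Q$ translates $t$ by a real function of $q$, and the span of the $V_j$, being holomorphic in $t$, is determined by its values for real $t$. If $F$ is reversible, then for the same reason the map $(x,y,s)\mapsto(x,-y,s)$, which is $(q,t)\mapsto(-q,-\bar t\,)$, is antiholomorphic.

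We need two classical extension theorems.

\emph{The edge-of-the-wedge theorem} \cite{Ru}. Let $O\subset\R^n$ be open and let $\Gamma$ be the intersection of a nonempty open cone with a ball about $0$. A function holomorphic on $O\pm i\Gamma$ and continuous on the union of these two sets with $O$ extends holomorphically to a neighborhood of $O$.

\emph{Levi's theorem} (see \cite{Sh}). Let $\psi$ be a smooth real function on a complex manifold with $d\psi(z)\neq0$. Suppose that its Levi form has a negative direction in the complex tangent space of the level set through $z$. Then all functions holomorphic on $\{\psi<\psi(z)\}$ extend to one fixed neighborhood of $z$. Applying this to $1/(f-a)$, one sees that the extension does not increase $\sup|f|$.

\section{Some lemmas}
\label{sec:lem}

Throughout this section $F$ is reversible and has constant flag curvature $c$. We begin by constructing preferred coordinates on $M$.

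\begin{lemma}\label{lem:chart}
Every point of $M$ has a neighborhood $O$ with coordinates $w:O\to\R^n$ and a smooth map $W:SO\times[0,\epsilon)\to\C^n$, holomorphic for $s>0$, such that $W(x,y,0)=w(x)$. If $f$ is a smooth function near $x_1\in O$ and $\ddot f+cf=0$ on a neighborhood in $SO$ of some unit vector at $x_1$, then $f$ is a real analytic function of $w$ near $x_1$.
\end{lemma}
\begin{proof}
Take any coordinates $x$ centered at the given point. By Borel's lemma there is a smooth $\C^n$-valued function $\beta(x,y,s)$ whose Taylor series in $s$ is
\[
\sum_{k\geq0}\frac{(is)^k}{k!}\,\frac{d^kx}{dt^k}=x+isy+\cdots,
\]
where the derivatives are taken along the geodesic with initial vector $(x,y)$. By reversibility we may average so that $\beta(x,-y,s)=\overline{\beta(x,y,s)}$. The function $\partial_{\bar t}\beta$ is flat on $s=0$. Since $V_j$ commutes with $\partial_{\bar t}$ and $V_j\beta=0$ on $s=0$, the functions $V_j\beta$ are flat there too.

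In the polar coordinates $(\re z,\im z/|\im z|,|\im z|)$ on the target, $\beta$ is smooth up to $s=0$ and is a diffeomorphism near the unit sphere over $x=0$. So $\beta$ transports the complex structure to the complement of $\R^n$ in a neighborhood of $0\in\C^n$. Where $\re t=0$, formula \eqref{eq:V} gives
\[
\partial_{\bar t}\bar\beta=y+O(s),\qquad V_j\bar\beta=-is(2E_j-\mu_jy)+O(s^2).
\]
Every unit vector lies in some $Q$, so the determinant of these $n$ vectors is everywhere $s^{n-1}$ times a nonvanishing smooth function. The transported structure therefore has $(1,0)$-forms $dz^j+a^j_k\,d\bar z^k$, where the $a^j_k$ are flat on $s=0$ as functions of the polar coordinates. They are then smooth functions of $z$, flat on $\R^n$. Thus the structure extends smoothly over $\R^n$. It is integrable by continuity, and $z\mapsto\bar z$ is antiholomorphic for it.

Choose holomorphic coordinates $w$ for this structure with $dw=dz$ at $0$, and replace them by $\frac12\big(w(z)+\overline{w(\bar z)}\big)$. They are now real on $\R^n$, and $W=w\circ\beta$ has the required properties.

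Suppose that $\ddot f+cf=0$ near $(x_1,y_1)$. By reversibility the same holds near $(x_1,-y_1)$. Near both vectors $f$ has the form $A(q)\cs t+B(q)\sn t$. This expression is annihilated by the $V_j$ for real $t$, hence for complex $t$, so it is holomorphic. Through $W=w(x)+is\,dw(y)+O(s^2)$ it gives holomorphic functions on two opposite wedges, both with continuous boundary value $f$. The edge-of-the-wedge theorem finishes the proof.
\end{proof}

Given a Riemannian metric $\bar g$ on $M$, let $\cS\subset TM\setminus\{0\}$ be the support of the function $F^2(y)-\bar g(y,y)$. We call $\bar g$ a \emph{background} of $F$ if every tangent space contains a nonzero vector outside $\cS$. At each point a background has sectional curvature $c$ on an open set of planes. Hence it has constant curvature $c$.

\begin{lemma}\label{lem:back}
Two backgrounds on a connected manifold which agree on a nonempty open set are equal. For any background $\bar g$, the set $\cS$ is invariant under the geodesic flows of $F$ and of $\bar g$.
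\end{lemma}
\begin{proof}
A local isometry $X$ from $(M,\bar g)$ to $M_c$ satisfies $\ddot X+cX=0$ on $SM\setminus\cS$. By Lemma \ref{lem:chart}, $X$ and hence $\bar g$ are real analytic in the coordinates $w$. These coordinates do not depend on $\bar g$, which proves the first assertion.

Let $\gamma$ be a unit speed geodesic of $F$. Schwarz reflection applied to $W$ shows that $w\circ\gamma$ is real analytic, and so is $\bar g(\dot\gamma,\dot\gamma)$. If $\dot\gamma\notin\cS$ at some time, then $\bar g(\dot\gamma,\dot\gamma)=1$ at all times, and the same is true of nearby geodesics. So $\dot\gamma$ never enters $\cS$, and $\gamma$ is also a geodesic of $\bar g$. Thus the complement of $\cS$ is invariant under both flows.
\end{proof}

Hanges and Treves \cite{HT} showed that holomorphic extendability propagates along complex curves. We need a statement of this kind which is uniform up to the boundary of the twistor space, and we prove it directly.

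\begin{lemma}\label{lem:ext}
Let $\rho$ be a smooth function on $Q$ with $\rho=v_1\rho=0$ and $e_1\rho=1$ at $q_0$. Let $R>0$ and $\cK=\{\rho\geq0,\ |\zeta|\leq R\}\subset Q\times\HH$. Then every bounded holomorphic function $f$ on the complement of $\cK$ extends holomorphically and boundedly over $Q'\times\HH$, for some neighborhood $Q'$ of $q_0$.
\end{lemma}
\begin{proof}
In this proof we write $\zeta=\xi+is$. Modulo $\partial_{\bar\zeta}$ we have $L_j=T_j+isv_j$, where
\[
T_j=e_j+\xi v_j+\mu_j(\xi^2-s^2+c)\partial_\xi+2\mu_j\xi s\,\partial_s.
\]
So the complex structure $J$ is given by $J\partial_\xi=\partial_s$ and $JT_j=sv_j$. We omit the index $j=1$. Take coordinates $q$ on $Q$ centered at $q_0$, and put
\[
r=\rho+|q|^2,\qquad k=r-\Lambda r^2,\qquad\psi=s\big(k-\delta(1+s)\big).
\]
The large constant $\Lambda$ is chosen first, as specified below. Then $Q$ is shrunk so that $\Lambda|r|\leq\frac14$, $Tr\geq\frac12$ and $T\rho>0$ for $|\zeta|\leq R$. Finally $\delta>0$ is taken small. The constants in $O(\cdot)$ will be independent of $\Lambda$ and $\delta$.

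On $\cK_0=\cK\cap\{\psi<0\}$ we have
\begin{equation}\label{eq:small}
|q|^2\leq r\leq2(1+R)\delta,\qquad\psi\geq-(1+R)\delta s.
\end{equation}
Hence on $\cK_0$ we have $vk=O(\sqrt\delta)$, while $\psi_s=k-\delta(1+2s)$ is negative and $O(\delta)$. Also $T\psi=s(Tk+2\mu\xi\psi_s)>0$ there.

The form $\theta=-d\psi\circ J$ is given by
\[
\theta(\partial_\xi)=-\psi_s,\quad\theta(\partial_s)=0,\quad\theta(T_j)=-s^2v_jk,\quad\theta(v_j)=T_jk+2\mu_j\xi\psi_s.
\]
In particular it is smooth up to $s=0$. On $\cK_0$ the $J$-invariant form $\omega=d\theta$ satisfies
\begin{gather*}
\omega(\partial_\xi,\partial_s)=-2\delta,\qquad\omega(\partial_\xi,v)=2vk+2\mu\psi_s,\qquad\omega(\partial_s,v)=-4\mu\xi\delta,\\
\omega(T,v)=-2\Lambda\big((Tr)^2+s^2(vr)^2\big)+O(1).
\end{gather*}
The Levi form of $\psi$ is a positive multiple of $Y\mapsto\omega(Y,JY)$. For $Y=Y_0+T$ with $Y_0$ in the span of $\partial_\xi$ and $\partial_s$, we obtain
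\begin{align*}
\omega(Y,JY)&=-2\delta|Y_0|^2+2s\,\omega(Y_0,v)+s\,\omega(T,v)\\
&\leq-2\delta|Y_0|^2+2Cs\sqrt\delta\,|Y_0|-s(\Lambda/2-C)\leq\tfrac12s\,(C^2R+2C-\Lambda),
\end{align*}
with $C$ independent of $\Lambda$ and $\delta$. Choose $\Lambda>C^2R+2C$. Then on $\cK_0$ the Levi form is negative definite on the complex $2$-plane spanned by $\partial_\xi$ and $T$. So it has a negative direction in every complex hyperplane, and Levi's theorem applies at each point of $\cK_0$.

For $\eta\leq0$ let $Z_\eta$ be the union of $\{\psi<\eta\}$ with the complement of $\cK$. An extension of $f$ to $Z_\eta$ is unique, because from any point of $\cK\cap Z_\eta$ one can leave $\cK$ inside $Z_\eta$ by increasing $s$. By \eqref{eq:small}, the set $\cK\cap\{\psi\leq\eta\}$ is compact in $Q\times\HH$ for $\eta<0$, and it is empty for very negative $\eta$.

Suppose that $f$ has been extended to $Z_\eta$ with the same bound, where $\eta<0$. Let $z\in\cK$ with $\psi(z)=\eta$. Levi's theorem extends $f$ from $\{\psi<\eta\}$ to a neighborhood of $z$, again with the same bound. Near $z$, each of the sets $\{\rho<0\}$ and $\{|\zeta|>R\}$ is empty or is one side of a smooth hypersurface through $z$. In the latter case it meets $\{\psi<\eta\}$ arbitrarily near $z$, as one sees by moving along $-T$ or $\partial_s$, respectively. So the local extension agrees with $f$ on all of $Z_\eta$ near $z$. After shrinking their domains, these local extensions agree with one another by the identity theorem. By compactness, $f$ extends to $Z_{\eta'}$ for some $\eta'>\eta$.

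It follows that $f$ extends to $Z_0$, which contains $\{k<\delta\}\times\HH$.
\end{proof}

In the next two lemmas, $F$ is defined on an open set $O\subset M_c$ in the domain of the projective coordinates, and the metric of $M_c$ is a background. By Lemma \ref{lem:back}, the set $\cS\subset O\times(\R^n\setminus\{0\})$ is invariant under the local flow $(x,y)\mapsto(x+ty,y)$. It is also invariant under multiplication of $y$ by nonzero numbers.

\begin{lemma}\label{lem:key}
Let $\rho$ be smooth near $q_0=(x_0,y_0)\in\cS$, with $\rho(q_0)=0$ and $\rho\geq0$ on $\cS$. If $E\in\R^n$ and $E^i\rho_{y^i}(q_0)=0$, then $E^i\rho_{x^i}(q_0)=0$.
\end{lemma}
\begin{proof}
Suppose not. We may assume that $F(y_0)=1$ and $E^i\rho_{x^i}(q_0)=1$. The invariance of $\cS$ gives $y_0^i\rho_{x^i}=y_0^i\rho_{y^i}=0$ at $q_0$, so we may take $E$ to be $g_{y_0}$-orthogonal to $y_0$. Since $F=F_c$ on $\{\rho<0\}$, the spray coefficients of $F$ agree with $Py^i$ to infinite order at $q_0$. Hence $G\rho(q_0)=0$, and the horizontal lift of $E$ differs from $E^i\partial_{x^i}$ by the vertical lift of a combination of $E$ and $y_0$. Choose $Q$ as in section \ref{sec:pre} with $E_1(q_0)=E$. Then $\rho|_Q$ satisfies the hypotheses of Lemma \ref{lem:ext}.

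Let $X:O\to\R^{n+1}$ be the position vector, regarded as a function of $(q,t)$. Put $A(q)=X(q,0)$ and $B(q)=\dot X(q,0)$. These vectors are linearly independent, so there is a complex linear form $\lambda$ on $\C^{n+1}$ with $\lambda(A(q_0))=1$ and $\lambda(B(q_0))=-i$. By Lemma \ref{lem:chart}, $X$ is real analytic in $w$. Composing its complexification with $W$, we extend
\[
f=X/\lambda(X)
\]
to a bounded holomorphic map on $\{|\zeta|>R\}\subset Q\times\HH$, for $Q$ small and some large $R>\sqrt{|c|}$. Where $\rho<0$ we have $X=A\cs t+B\sn t$, and therefore
\begin{equation}\label{eq:f}
f=\frac{\zeta A-B}{\lambda(\zeta A-B)},\qquad\langle f,f\rangle=\frac{\zeta^2+c}{\lambda(\zeta A-B)^2}.
\end{equation}
At $q_0$ we have $\lambda(\zeta A-B)=\zeta+i$. So for small $Q$, formula \eqref{eq:f} defines a bounded map on all of $\{\rho<0\}\times\HH$. It is annihilated by the $L_j$ for large $\zeta$, hence for all $\zeta$. By Lemma \ref{lem:ext}, $f$ extends to a bounded holomorphic map on $Q'\times\HH$.

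We next find its boundary values. By Fatou's theorem, $f(q,\xi+is)$ converges boundedly almost everywhere to some $f^*(q,\xi)$ as $s\to0$. On $Q'\times\R$ the vector field $L_1$ is real, and $L_1f^*=0$ in the sense of distributions. So $f^*$ is invariant under its flow. We have $L_1\rho=1$ on $\{q_0\}\times\R$. Thus the flow $\chi$ of $L_1$ for a small negative time maps $Q''\times[-R-1,R+1]$ into $\{\rho<0\}$, for some connected neighborhood $Q''$ of $q_0$. On this set $f^*=f\circ\chi$ almost everywhere, with $f$ given by \eqref{eq:f}. By the Poisson formula, $f$ extends continuously to $Q''\times\overline\HH$, where $\overline\HH$ includes $\infty$. All its boundary values have the form $Y/\lambda(Y)$ with $Y$ real.

Let $\bar\lambda$ be the linear form whose coefficients are conjugate to those of $\lambda$, and fix $q\in Q''$. On $\partial\HH$ we have $|\bar\lambda(f)|=1$ and $\bar f=f/\bar\lambda(f)$. At $q_0$, continuity gives $\bar\lambda(f)=(\zeta-i)/(\zeta+i)$. So $\bar\lambda(f)$ has winding number one for every $q$, and
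\[
\bar\lambda(f)=e^{-2i\vartheta}\,\frac{\zeta-\zeta_0}{\zeta-\bar\zeta_0},\qquad\vartheta\in\R,\quad\zeta_0\in\HH.
\]
Then $e^{i\vartheta}(\zeta-\bar\zeta_0)f$ is real on $\R$ and grows at most linearly. By reflection it equals $\zeta A'-B'$, with real vectors $A'$ and $B'$.

We claim that the real polynomial $\langle\zeta A'-B',\zeta A'-B'\rangle$ is a constant multiple of $\zeta^2+c$. If $c>0$, then \eqref{eq:L} shows that $Q''\times\{i\sqrt c\}$ is a connected complex hypersurface. By \eqref{eq:f}, $\langle f,f\rangle$ vanishes on an open part of it, hence on all of it. If $c\leq0$, we use $L_1(\xi^2+c)=2\mu_1\xi(\xi^2+c)$. Together with \eqref{eq:f}, this shows that $\langle f,f\rangle\circ\chi$ is a smooth multiple of $\xi^2+c$ on $[-R,R]$. The claim follows in both cases.

For small real $t\neq0$, the vector $A'\cs t+B'\sn t=-\sn t\,(\zeta A'-B')$ is a nonzero multiple of $X(q,t)$. By the claim and $\langle X,X\rangle=1$, the factor is constant. Hence $\ddot X+cX=0$ on a neighborhood of $q_0$ in $SO$. If $c\neq0$, differentiating $\langle X,X\rangle=1$ twice gives $\langle\dot X,\dot X\rangle=c$, that is, $F=F_c$ near $q_0$. If $c=0$, we get $G^i=0$ near $q_0$, so $F_{x^k}=F_{y^i}[G^i]_{y^k}=0$. Then $F-F_c$ is independent of $x$ near $q_0$. It vanishes on $\{\rho<0\}$ and $E^i\rho_{x^i}\neq0$, so it vanishes near $q_0$. In both cases $q_0\notin\cS$, a contradiction.
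\end{proof}

Lemma \ref{lem:key} allows us to move a direction of $\cS$ along a segment while keeping it in a fixed plane. The polygon argument below is the standard one of viability theory \cite[Chapter 4]{CLSW}.

\begin{lemma}\label{lem:lift}
Suppose that $x_0+\sigma E\in O$ and $(x_0+\sigma E,E)\notin\cS$ for $0\leq\sigma<h$, where $E\neq0$. If $(x_0,y_0)\in\cS$, then there is a locally Lipschitz function $m$ on $[0,h)$ with $m(0)=0$ and $(x_0+\sigma E,\,y_0+m(\sigma)E)\in\cS$ for all $\sigma$.
\end{lemma}
\begin{proof}
Work near a compact subset of $\cS$, using the Euclidean distance of $\R^{2n}$. Let $u$ be a nearby point, let $p=(x,y)$ be a point of $\cS$ nearest to $u$, and write $u-p=(\alpha,\beta)$. There is a uniform $\Lambda$ such that $x+ty\in O$ for $|t|\leq1/\Lambda$. The function $|\cdot-u|^2-|p-u|^2$ is nonnegative on $\cS$ and vanishes at $p$. Transport it by the flow to $(x+ty,y)$ and apply Lemma \ref{lem:key}. We find that $(\beta-t\alpha)\cdot E=0$ implies $\alpha\cdot E=0$, whenever $|t|\leq1/\Lambda$. Hence $|\alpha\cdot E|\leq\Lambda|\beta\cdot E|$, and $(E,bE)$ is orthogonal to $u-p$ for some $|b|\leq\Lambda$.

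Replacing $u$ by $u+\epsilon(E,bE)$ therefore increases the squared distance to $\cS$ by at most $O(\epsilon^2)$. Start on $\cS$, iterate, and let $\epsilon\to0$. By the Arzel\`a--Ascoli theorem we obtain a Lipschitz curve in $\cS$ of the required form. The length of its parameter interval and its Lipschitz constant are uniform for initial points in the compact set. Finally, since $(x_0+\sigma E,\pm E)\notin\cS$, the possible values of $m$ are bounded on compact subintervals of $[0,h)$. So the curve continues over all of $[0,h)$.
\end{proof}

\section{Proof of the main theorems}
\label{sec:prf}

The lemmas of section \ref{sec:lem} require constant curvature, which may fail on $U$. Moreover, the boundary of $U$ could a priori be very irregular. We shall use Lemma \ref{lem:lift} twice: first to find a Lipschitz piece of this boundary, and then to cross it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
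If $N$ is empty, $F$ is Riemannian. If $U$ is empty, then $N$ is dense and $F$ has constant flag curvature by Lemma \ref{lem:cartan}. Suppose that both are nonempty. Since $M$ is connected, there is a point in $\overline N\cap\overline U$. Replace $M$ by a small convex normal neighborhood of this point. Then any two points are joined by a unique geodesic in $M$, which depends smoothly on them. We may also assume that $(\operatorname{diam}M)^2\sup|K|<1$.

\emph{Step 1. There is a Riemannian metric $\bar g$ on $M$ such that $F^2=\bar g$ near every tangent vector of every geodesic which meets $U$.}

For $o\neq x$, let $y_o(x)$ be the unit tangent vector at $x$ of the geodesic from $o$ to $x$, and put $g^o|_x=g_{y_o(x)}$. Let $\Omega$ be a component of $M\setminus\overline U$ and let $o\notin\overline\Omega$. A geodesic from $M\setminus\overline\Omega$ to $\Omega$ meets $\partial\Omega\subset\overline U$. By Lemma \ref{lem:cartan}, $\mathbf C$ vanishes near $y_o(x)$ for every $x\in\Omega$. Hence $g_y$ is independent of $y$ there, and $F^2=g^o$ near $y_o(x)$. So $g^o$ is a background of $F|_\Omega$, and $g^o|_\Omega$ depends only on the component of $M\setminus\overline\Omega$ containing $o$.

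If $o$ and $o'$ lie in different components, the geodesic joining them meets $\overline\Omega$. After a small displacement of $o'$ it passes through a point $x\in\Omega$. Then $y_{o'}(x)=-y_o(x)$, so $g^o=g^{o'}$ near $x$ by reversibility. By Lemma \ref{lem:back}, $g^o=g^{o'}$ on $\Omega$.

Now let $o\in U$. On $U$ the metric $g^o$ equals $F^2$, so it extends smoothly over $o$. It is independent of $o\in U$ on the dense set $U\cup(M\setminus\overline U)$, hence everywhere. Call it $\bar g$. By Lemma \ref{lem:cartan} again, $F^2=\bar g$ near $\pm y_o(x)$ for all $o\in U$ and $x\neq o$. This proves Step 1.

The geodesics of $F$ which meet $U$ are therefore exactly the geodesics of $\bar g$ which meet $U$. The metric $\bar g$ has locally constant curvature on $N$. So on $\overline N$ its curvature is isotropic and its curvature tensor has zero covariant derivative. We conclude:
\begin{itemize}
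\item[$(*)$] A geodesic of $\bar g$ with a tangent vector in the support of $F^2-\bar g$ stays in $\overline N$, and all sectional curvatures of $\bar g$ at all of its points are equal.
\end{itemize}

\emph{Step 2. A Lipschitz piece of the boundary.}

Choose $x_0\in N$ and $o\in U$, and let $c$ be the curvature near $x_0$. Write the projective coordinates of $M_c$ as $(a,\sigma)\in\R^{n-1}\times\R$, and call the lines $a=\mathrm{const}$ vertical. Take an isometry $\Psi$ from a neighborhood of the origin into $(N,\bar g)$ which sends the origin to $x_0$ and $\partial_\sigma$ to the direction of $o$. Extend $\Psi$ by mapping vertical lines to geodesics of $\bar g$, preserving arc length. By the diameter bound, $o=\Psi(0,h_1)$ for some finite $h_1$. For a small closed ball $D$ about $0\in\R^{n-1}$ and a small $\epsilon>0$, we obtain a smooth map
\[
\Psi:D\times[-\epsilon,h_1]\to M
\]
which sends $D\times[-\epsilon,\epsilon]$ isometrically into $N$, and $D\times\{h_1\}$ into $U$. Put
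\begin{gather*}
h(a)=\min\{\sigma\geq0:\Psi(a,\sigma)\in\overline U\},\\
O=\{(a,\sigma):a\in\operatorname{int}D,\ -\epsilon<\sigma<h(a)\}.
\end{gather*}
The function $h$ is lower semicontinuous, so $O$ is open. Also $h>\epsilon$ and $\sup h<h_1$. For $\sigma\leq h(a)$ the curvature of $\bar g$ at $\Psi(a,\sigma)$ is $c$. Comparing Jacobi fields along vertical lines, we see that $d\Psi$ is a linear isometry at all these points. In particular $\Psi^*F$ is a reversible metric of constant flag curvature $c$ on $O$, with the metric of $M_c$ as a background. Let $\cS\subset TO$ be the corresponding support.

Geodesics of $\bar g$ issuing in almost vertical directions reach $U$. By compactness and $(*)$, there is a $\Lambda$ such that $|y^n|\leq\Lambda|y'|$ for all vectors $(y',y^n)$ in $\cS$. Since $x_0\in N$, we have $\Psi^*F\neq F_c$ at some vector over the origin. Hence there are a small ball $D'$ about $0$, a nonempty open set $\Theta\subset S^{n-2}$ and a number $m_0$ such that $((a,0),(\nu,m_0))\in\cS$ for all $a\in D'$ and $\nu\in\Theta$.

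Fix such $a$ and $\nu$. Lemma \ref{lem:lift} gives a locally Lipschitz function $m:[0,h(a))\to[-\Lambda,\Lambda]$ with $((a,\sigma),(\nu,m(\sigma)))\in\cS$. Consider the segments
\[
p(\sigma,\tau)=(a+\tau\nu,\ \sigma+\tau m(\sigma)),\qquad|\tau|\leq\tau_0.
\]
Let $\gamma(\sigma,\cdot)$ be the geodesic of $\bar g$ with initial vector $d\Psi(\partial_\tau p(\sigma,0))$, parametrized with the same speed as $p(\sigma,\cdot)$ has in $M_c$. We choose $\tau_0>0$, independently of $a$ and $\nu$, so that $\gamma$ is defined, $p$ stays in the domain of $\Psi$, and $\Lambda\tau_0<\epsilon$. By $(*)$, $\gamma$ takes values in $\overline N$, and $\bar g$ has curvature $c$ at all its points.

We claim that $\gamma=\Psi\circ p$. The argument is that of the Cartan--Ambrose--Hicks theorem. Extend $d\Psi|_{\tau=0}$ by parallel translation in $\tau$ to linear isometries $I(\sigma,\tau):T_pM_c\to T_\gamma M$. They match the curvature tensors. Clearly $I\partial_\tau p=\partial_\tau\gamma$, and the Jacobi equation gives $I\partial_\sigma p=\partial_\sigma\gamma$. It follows that $\nabla_\tau\nabla_\sigma I=0$. As $\nabla_\sigma I=0$ at $\tau=0$, the map $I$ is parallel in $\sigma$ as well. All these quantities are smooth functions of $(\sigma,m(\sigma),\tau)$, so the computation is valid for almost every $\sigma$.

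For fixed $\tau$, the curve $p(\cdot,\tau)$ runs along a vertical line. The image under $I$ of the unit vertical vector is parallel along $\gamma(\cdot,\tau)$ and tangent to it. So $\gamma(\cdot,\tau)$ runs along a geodesic, with the same signed arc length as $p(\cdot,\tau)$. At $\sigma=0$ we have $\gamma=\Psi\circ p$ and $I=d\Psi$, because $p(0,\cdot)$ lies in $D\times[-\epsilon,\epsilon]$. The claim now follows from the definition of $\Psi$.

Keep $a$ fixed and let $\nu$ vary. By the claim and the intermediate value theorem, $\Psi$ maps the open set
\[
\{(a+\tau\nu,\sigma):\ \nu\in\Theta,\ 0<|\tau|<\tau_0,\ -\epsilon<\sigma<h(a)-\Lambda|\tau|\}
\]
into $\overline N=M\setminus U$. This set contains no point of the graph of $h$, since at such a point $\Psi$ is a local diffeomorphism with value in $\overline U$. Therefore $h(a+\tau\nu)\geq h(a)-\Lambda|\tau|$. If also $a+\tau\nu\in D'$, we may exchange the two points, and we get
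\[
|h(a+\tau\nu)-h(a)|\leq\Lambda|\tau|.
\]
The set $\Theta$ contains a basis of $\R^{n-1}$. So $h$ is Lipschitz on an open ball $D''\subset D'$ about $0$.

\emph{Step 3. Crossing the boundary.}

On $D''\times(-\epsilon,h_1)$, let $\tilde F$ equal $\Psi^*F$ below the graph of $h$, and $F_c$ on and above it. Since $F^2-\bar g$ is flat over $\overline U$, the function $\Psi^*(F^2-\bar g)$ is flat over the graph. Hence $\tilde F$ is a smooth reversible Finsler metric. It has flag curvature $c$ off the graph, and so everywhere. Vertical vectors lie outside the support of $\tilde F^2-F_c^2$, so the metric of $M_c$ is a background. Apply Lemma \ref{lem:lift} to $\tilde F$ along the vertical axis. It gives a vector in this support over $(0,\sigma)$ for every $\sigma\in[0,h_1)$. But $\tilde F=F_c$ near $(0,\sigma)$ when $\sigma>h(0)$. This contradiction proves the theorem.
\end{proof}

For the examples we keep the geodesic flow of a space form and change only the fibres of its unit tangent bundle.

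\begin{proof}[Proof of Theorem \ref{thm:glue}]
Let $\Sigma$ be the unit tangent bundle of $M_c$, with its standard contact form $\alpha$ and Reeb field $G$. Let $\ell=|X'\wedge\dot X'|$ be the angular momentum about the pole $(1,0)$. Fix $0<\ell_0<\ell_1$ with $c\ell_1^2<1$. On $\Sigma_0=\{\ell_0<\ell<\ell_1\}$ the geodesics are
\[
X^0=\sqrt{1-c\ell^2}\,\cs t,\qquad X'=\ell\cs t\;u+\sn t\;v,
\]
where $u,v\in\R^n$ are orthonormal. This parametrizes $\Sigma_0$ by $(u,v,\ell,t)$, with $t$ taken modulo $2\pi/\sqrt c$ if $c>0$. We have $G=\partial_t$ and $\alpha=dt+\ell\,v\cdot du$. Let $\partial_\varphi$ be the vector field $(\delta u,\delta v)=(v,-u)$. For $e$ orthogonal to $u$ and $v$, let $e_u$ and $e_v$ be the tangent vectors $(\delta u,\delta v)=(e,0)$ and $(0,e)$.

\emph{Step 1. A Legendrian fibration.}

Let $\kappa(\ell)$ be a smooth function with compact support in $(\ell_0,\ell_1)$, not identically zero and small in the $C^2$ norm. Put $p=\ell\cs t+\kappa\sn t$ and
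\begin{align*}
V_0&=(\cs t+\kappa'\sn t)(\partial_\varphi-\ell\,\partial_t)+\big(2\ell\kappa\cs t+(1+\kappa^2-c\ell^2)\sn t\big)\partial_\ell,\\
V_e&=p\,e_v-\sn t\;e_u.
\end{align*}
These vectors lie in $\ker\alpha$. Writing $\dot V=[G,V]$, we find
\begin{equation}\label{eq:pos}
d\alpha(\dot V_0,V_0)=1+\kappa^2-c\ell^2-2\ell\kappa\kappa',\qquad d\alpha(\dot V_e,V_{e'})=\ell^2\,e\cdot e',
\end{equation}
and the mixed terms vanish. So $V_0$ and the $V_e$ span a distribution $\mathcal V$ of rank $n-1$, on which $d\alpha(\dot V,V)$ is positive definite.

For the nowhere vanishing map $Z=p\,u+\sn t\;v$, a direct computation gives
\begin{equation}\label{eq:Z}
V_eZ=0,\qquad V_0Z=\kappa\,(\cs t+\kappa'\sn t)\,Z.
\end{equation}
Thus the $V_e$ span the kernel of the submersion $(Z/|Z|,\ell,t)$. The field $V_0$ projects under this submersion to a nowhere vanishing vector field in the variables $(\ell,t)$. Hence $\mathcal V$ is the preimage of a line field, and it is integrable. Off the support of $\kappa$ we have $Z=X'$, and $\mathcal V$ annihilates $X^0$ and $X'$. So $\mathcal V$ extends over $\Sigma$ by the tangent spaces of the usual fibres.

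We claim that all leaves are $(n-1)$-spheres. The usual fibres are compact and simply connected. By Reeb stability, the claim holds for the leaves meeting any prescribed compact set, once $\kappa$ is small. This settles the case $c>0$.

Let $c\leq0$. For $|t|\geq1$ the ratio $\cs t/\sn t$ is bounded, so $|dt/d\ell|\leq C$ along $V_0$, with $C$ independent of the small function $\kappa$. Consider a leaf through a point of $\Sigma_0$ with $|t|>1+2C\ell_1$. It crosses $\Sigma_0$ in a cylinder $S^{n-2}\times(\ell_0,\ell_1)$. It continues through the band $\{\ell\geq\ell_1\}$ of a usual fibre, whose two boundary components have opposite values of $t$. It then crosses $\Sigma_0$ in a second cylinder. The two ends are closed by caps $\{\ell\leq\ell_0\}$ of usual fibres, so this leaf is a sphere. Every other leaf is a usual fibre or meets a fixed compact set. The claim is proved.

By Reeb stability the leaves are the fibres of a bundle $\pi:\Sigma\to M$ over a smooth $n$-manifold $M$. Since $\Sigma$ is simply connected, so is $M$.

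\emph{Step 2. The metric and its curvature.}

As $\alpha$ annihilates $\mathcal V$, it defines a map $\pi^{-1}(x)\to T_x^*M\setminus\{0\}$. The derivative of this map along $V\in\mathcal V$ is $d\alpha(V,\cdot)$, which is nonzero for $V\neq0$ and annihilates $y=\pi_*G$. Since $\alpha(G)=1$, the map is an immersion transverse to the rays. So the fibre covers the simply connected sphere of rays, and it is embedded as a star-shaped hypersurface with conormal $y$. The derivative of $y$ along $V$ is $-\pi_*\dot V$. The second fundamental form of the hypersurface is therefore $d\alpha(\dot V,V)$, which is positive definite.

These hypersurfaces are thus the unit cospheres of a Finsler metric $F$ on $M$. Its unit tangent bundle is $\Sigma$, its Hilbert form is $\alpha$, and
\begin{equation}\label{eq:g}
g_y(\pi_*\dot V,\pi_*\dot V)=d\alpha(\dot V,V).
\end{equation}
The geodesic flow of $F$ is the flow of $G$, so $F$ is complete.

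Off the support of $\kappa$, the pair $(\alpha,\mathcal V)$ is locally that of $M_c$, and the flag curvature is $c$. Along an orbit in $\Sigma_0$, let $V$ be $V_0$ or $V_e$, and put $E=\pi_*\dot V$. Since $\ddot V=-cV$, the fields $\sn t\;\dot V-\cs t\;V$ and $\cs t\;\dot V+c\sn t\;V$ are invariant under the flow. So $\sn t\;E$ and $\cs t\;E$ are both Jacobi fields. The two Jacobi equations together say that $E$ is parallel and $\mathbf R_y(E)=cE$, where $\mathbf R_y$ is the Riemann curvature. These fields $E$ span the $g_y$-orthogonal complement of $y$. Hence $F$ has constant flag curvature $c$.

The usual fibres over $\{|X'|<\ell_0\}$ do not meet $\Sigma_0$. So this open set embeds in $M$, and $F=F_c$ on it. If $c\leq0$, then $M$ is diffeomorphic to $\R^n$ by the Cartan--Hadamard theorem. If $c>0$, send each point of the sphere $M_c$ to the leaf through the unit vector pointing away from $(1,0)$, and send the two poles to their fibres. The foliation is unchanged near $\{\ell=0\}$, so this map is a local diffeomorphism. It is then a covering, and hence a diffeomorphism.

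\emph{Step 3. The metric is not Riemannian.}

The group $SO(n)$ preserves $\alpha$ and $\mathcal V$, so it acts on $M$. Take an integral curve of $V_0$ through a point where $t=0$ and $\kappa\neq0$. It lies in one fibre $\pi^{-1}(x)$. Along it, both $Z/|Z|$ and the plane spanned by $u$ and $v$ are constant. Fix a unit vector $e$ orthogonal to this plane, and let $Y$ be the infinitesimal rotation turning $Z/|Z|$ towards $e$. Then $\pi_*Y$ is one fixed vector of $T_xM$.

Along the curve, $Y=(p\,e_u+\sn t\;e_v)/|Z|$. This is a combination of $V_e$ and $\dot V_e$, and $d\alpha(Y,V_e)=-\ell|Z|$. By \eqref{eq:pos} and \eqref{eq:g},
\[
\pi_*Y=-\ell^{-1}|Z|\,\pi_*\dot V_e,\qquad g_y(\pi_*Y,\pi_*Y)=|Z|^2.
\]
By \eqref{eq:Z}, $|Z|$ is not constant along the curve. So $g_y$ depends on $y$ at $x$, and part (1) is proved.

\emph{Step 4. Gluing.}

Take $c=1$. We have a non-Riemannian metric $F$ of constant flag curvature on $S^n$ which is round on the two caps $\{|X'|<\ell_0\}$. Let a complete Riemannian $n$-manifold and a ball in it be given. Change the Riemannian metric on a compact subset of the ball so that it contains an isometric copy of the round band $\{|X'|\geq\ell_0/2\}$, and so that its curvature is not isotropic at some point outside this band. Then replace the round metric on the band by $F$.

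The result is a smooth Finsler metric, and it is complete because the change took place on a compact set. Near each point it is Riemannian or has constant flag curvature, so it is of sectional flag curvature. Globally it is of neither kind. This proves part (2).
\end{proof}

For irreversible metrics, Theorem \ref{thm:HS} cannot even be strengthened to a statement about neighborhoods. In any of the examples, take disjoint balls in $U$ shrinking to a point of $\partial U$. Perturb the Riemannian metric inside them, by rapidly decreasing amounts, so that each contains a point of non-isotropic curvature. The new metric is smooth and of sectional flag curvature. On every neighborhood of the limit point it is neither Riemannian nor of isotropic flag curvature.

\begin{thebibliography}{99}

\bibitem{AZ} H. Akbar-Zadeh, \emph{Sur les espaces de Finsler \`a courbures sectionnelles constantes}, Acad. Roy. Belg. Bull. Cl. Sci. \textbf{74} (1988), 281--322.

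\bibitem{BCS} D. Bao, S.-S. Chern and Z. Shen, \emph{An introduction to Riemann--Finsler geometry}, Graduate Texts in Mathematics 200, Springer, 2000.

\bibitem{Br1} R. L. Bryant, \emph{Some remarks on Finsler manifolds with constant flag curvature}, Houston J. Math. \textbf{28} (2002), 221--262.

\bibitem{Br2} R. L. Bryant, \emph{Geodesically reversible Finsler $2$-spheres of constant curvature}, arXiv:math/0407514.

\bibitem{BHM} R. L. Bryant, L. Huang and X. Mo, \emph{On Finsler surfaces of constant flag curvature with a Killing field}, arXiv:1702.06688.

\bibitem{CZ} B. Chen and L. Zhao, \emph{Randers metrics of sectional flag curvature}, Houston J. Math. \textbf{36} (2010), 55--67.

\bibitem{CLSW} F. H. Clarke, Yu. S. Ledyaev, R. J. Stern and P. R. Wolenski, \emph{Nonsmooth analysis and control theory}, Graduate Texts in Mathematics 178, Springer, 1998.

\bibitem{HT} N. Hanges and F. Treves, \emph{Propagation of holomorphic extendability of CR functions}, Math. Ann. \textbf{263} (1983), 157--177.

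\bibitem{HS} L. Huang and Z. Shen, \emph{A conclusive theorem on Finsler metrics of sectional flag curvature}, arXiv:1812.09608.

\bibitem{KM} C.-W. Kim and K. Min, \emph{Finsler metrics with positive constant flag curvature}, Arch. Math. (Basel) \textbf{92} (2009), 70--79.

\bibitem{LM} C. LeBrun and L. J. Mason, \emph{Zoll manifolds and complex surfaces}, J. Differential Geom. \textbf{61} (2002), 453--535.

\bibitem{LLZ} B. Li, K. Liu and L. Zhang, \emph{One-fibre determination and maximal domains for projectively flat Finsler metrics}, arXiv:2611.39656.

\bibitem{Ru} W. Rudin, \emph{Lectures on the edge-of-the-wedge theorem}, CBMS Regional Conference Series in Mathematics 6, Amer. Math. Soc., 1971.

\bibitem{Sh} B. V. Shabat, \emph{Introduction to complex analysis, Part II: Functions of several variables}, Translations of Mathematical Monographs 110, Amer. Math. Soc., 1992.

\bibitem{Wu} B. Y. Wu, \emph{Some rigidity theorems for Finsler manifolds of sectional flag curvature}, Arch. Math. (Brno) \textbf{46} (2010), 99--104.

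\end{thebibliography}

\end{document}
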